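# Sharp Change Point Detection for a High-dimensional Location Parameter under Arbitrary Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence of $n$ independent vectors in $\mathbb R^p$ may be shifted, at an unknown time, in $s$ unknown coordinates. Nothing is assumed about the noise law. We determine the detection boundary of this problem, including its constant. Under arbitrary dependence between coordinates, detection begins when a Jensen–Shannon information reaches $\log(p/s)$. For independent coordinates the boundary is a variational expression in Rényi-type informations, which extends the Ingster–Donoho–Jin boundary to every noise law. In both cases the information is minimized over the laws within sampling error of the true one, and some such minimization is unavoidable. The boundaries are attained by tests that have finite-sample level for all $n$ and $p$ and take no input except the level. For general noise the constants are sharp when $p$ is superpolynomial in $n$. For noise in a compact class they are sharp for polynomial $p$ too, and are given by the least Fisher information. We also give simultaneous confidence intervals for multiple change points.

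## 1. Introduction

Deciding whether a many-channel record has moved at an unknown time is a basic task in genomics, finance and process monitoring. The noise in such records is seldom Gaussian and need not have a mean. Yu and Chen [26] therefore studied the location-shift model
$$X_i=\theta\,\mathbf 1(i>m)+\xi_i,\qquad \xi_1,\dots,\xi_n\overset{i.i.d.}{\sim}F,\tag{1.1}$$
where $F$ is an arbitrary unknown law on $\mathbb R^p$. The problem is to test
$$H_0:\theta=0\qquad\text{against}\qquad H_1:\theta\neq0\ \text{ and }\ m\in\{1,\dots,n-1\}.$$

Their test bootstraps a $U$-statistic with a fixed anti-symmetric kernel. Its level is asymptotically correct when $\log^7(np)=o(n)$, and its power matches the sparse Gaussian rate up to logarithms when $m\asymp n-m$. But the Gaussian rate is a benchmark for one noise law only. How small a shift can be detected under a given unknown $F$? Can one test reach that limit for all $F$ at once?

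The answer depends on how well an observation reveals the side of the change from which it came. Let $G$ be a law on $\mathbb R$ and $G_t$ its translate by $t$. Let $g,g_t$ be their densities with respect to any common dominating measure. For $\lambda\in(0,1)$, $\eta\in(0,1/2]$ and $\gamma=1/(1-\eta)$, put
$$S_\eta(\lambda;G,t)=\frac1\eta\log\int\{\lambda g^\gamma+(1-\lambda)g_t^\gamma\}^{1/\gamma}.\tag{1.2}$$
This is Sibson's information of order $\gamma$ [22]. At $\eta=0$ we use the Jensen–Shannon divergence
$$S_0(\lambda;G,t)=\lambda\,\mathrm{KL}(G\|\bar G)+(1-\lambda)\,\mathrm{KL}(G_t\|\bar G),\qquad \bar G=\lambda G+(1-\lambda)G_t.$$

A sample of size $n$ determines any $G$ to accuracy $\delta\asymp\sqrt{(\log n)/n}$ in the metric
$$d(G,G')=\sup_{I\text{ an interval}}\big|\sqrt{G(I)}-\sqrt{G'(I)}\big|.$$
The information that survives this uncertainty is
$$J^\delta_\eta(G,t)=n\inf_{d(G,G')\le\delta}S_\eta(m/n;G',t).\tag{1.3}$$

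Suppose that $s$ coordinates have marginal law $G$ and shift $t$, both of which may vary with $n$. When $\log(p/s)\gg\log n$, we show that the detection boundary under **arbitrary dependence** between coordinates is
$$J_0^\delta(G,t)=\log(p/s).\tag{1.4}$$
For **independent coordinates** and $s=p^{1-\beta+o(1)}$ with $\beta\in(1/2,1)$, under the growth conditions (3.3), the boundary is
$$\inf_{0<\eta\le1/2}\Big\{J^\delta_\eta(G,t)+\frac{\log s}{\eta}\Big\}=\log p.\tag{1.5}$$
If the left side exceeds the right by a fixed factor, our tests have power tending to one. If it falls short by a fixed factor, there is a law within distance $\delta$ of $G$ for which no test has nontrivial minimax power. The law $G$ needs no density, moment or shape constraint.

### 1.1. Literature review and our contribution

For Gaussian noise, minimax rates were found by Enikeeva and Harchaoui [8] and by Liu, Gao and Samworth [21]. Sharp constants for sparse signals go back to Ingster [16] and Donoho and Jin [7]. They were extended to general known null laws in [3], and to parametric multi-sequence change problems in [4, 14].

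For robust problems, the results we know identify rates but not constants. Li, Chen, Wang and Yu [19] found minimax rates, up to iterated logarithms, for independent entries in moment classes. Liu and Liu [20] developed the fixed-kernel approach into moving-window tests and estimators. Distribution-free scans and permutation higher criticism are studied in [1, 23], with optimality theory for exponential families. Hore and Ramdas [13] give distribution-free confidence sets for a change location.

For one pair of univariate samples, Hájek showed that Fisher information can be attained adaptively [11], and identified $S_0$ as the best Bahadur exponent [12]. Finite-sample adaptation to the noise law is known for symmetric location estimation under shape constraints [5, 25]. Compton and Valiant [5] also showed that the known-law benchmark cannot always be attained.

To our knowledge, the following results are new.

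1. Theorems 3.2 and 3.3 give finite-sample upper and lower bounds that yield (1.4) for every noise law and every change location.
2. Theorem 3.4 establishes (1.5).
3. Proposition 3.5 and Theorem 3.6 evaluate both boundaries. They hold with $\delta=0$ uniformly over log-concave laws, including those with infinite Fisher information. Over the class of all laws with bounded variance, they equal the Gaussian boundaries.

Several ingredients are borrowed. Betting on random sample labels is due to Lhéritier and Cazals [18], and averaging e-values is studied in [24]. Least favourable laws come from Huber [15], and minimizing information over a confidence set from Donoho [6]. One of our betting rules is a form of online gradient descent [27].

There are two new technical steps. First, polynomially many bets suffice to attain (1.3) for all real shifts under any noise law (Lemma A.1). Second, changing $\eta$ in response to current winnings attains the infimum over $\eta$ in (1.5), although the least favourable law depends on $\eta$ (Lemma A.2).

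Our tests are randomized constructions that establish what is attainable, and we do not claim that they are practical as stated. We do not treat temporal dependence, or the dense regime for independent coordinates.

Section 2 defines the tests, Section 3 gives their size and power, and Section 4 treats multiple changes. Proofs are in the Appendix.

### 1.2. Notation

Throughout, $n\ge3$, $p\ge2$, $\alpha\in(0,1)$ and $\nu=m(n-m)/n$. The $j$th marginal of $F$ is $F_j$. We write $L=\log p$, $\gamma=1/(1-\eta)$ and $W=1/\min(\lambda,1-\lambda)$. The Hellinger distance is normalized as $H^2=\int(\sqrt g-\sqrt{g'})^2$, so that $\mathrm{TV}\le H$ and $H^2\le \mathrm{KL}$. Positive constants $C,c$ may change from line to line.

## 2. Calibration by betting

We construct a statistic $E_j$ from the $j$th column of the data. All auxiliary randomness is independent across columns.

**Reading the data.** Fix an interval $D\subset\{1,\dots,n\}$, a number $\lambda\in(0,1)$ and an integer $1\le N\le|D|$. Draw independent labels $e_1,\dots,e_N\in\{0,1\}$ with $\mathbb P(e_i=0)=\lambda$. In round $i$, let $Y_i$ be the leftmost unread observation in $D$ if $e_i=0$, and the rightmost one if $e_i=1$.

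A *bet* is a function $r:\mathbb R\to[0,1]$. In a round $(e,Y)$ it pays
$$w=\frac{r(Y)}{\lambda}\ \text{ if }e=0,\qquad w=\frac{1-r(Y)}{1-\lambda}\ \text{ if }e=1.$$
Rounds are *ideal for $(G,t)$* if they are i.i.d., with $Y\sim G$ given $e=0$ and $Y\sim G_t$ given $e=1$. For such rounds put
$$\Gamma_\eta(r)=\eta^{-1}\log\mathbb E w^\eta,\qquad \Gamma_0(r)=\mathbb E\log w.$$
Hölder's inequality, or Gibbs' inequality when $\eta=0$, gives
$$\max_r\Gamma_\eta(r)=S_\eta(\lambda;G,t),\quad\text{attained at}\quad r^*=\frac{\lambda g^\gamma}{\lambda g^\gamma+(1-\lambda)g_t^\gamma}.\tag{2.1}$$

**Two strategies.** Take a family of bets $(r_\eta)_{0\le\eta\le1/2}$ and $\kappa\in(0,1/2]$. Capital starts at $M_0=1$. Playing a bet multiplies it by $w_\kappa=(1-\kappa)w+\kappa$.

The *flat* strategy always plays $r_0$. The *steered* strategy computes, before round $i$,
$$z_{i-1}=\log M_{i-1}-\frac{(i-1)L}{N},\qquad \eta_i=\min\Big\{\frac12,\Big(\frac12-\frac{z_{i-1}}{\kappa L}\Big)_+\Big\}.\tag{2.2}$$
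It plays $r_{\eta_i}$ if $\eta_i\ge\kappa$, and otherwise leaves its capital unchanged. Thus it takes more risk when it is behind schedule for reaching capital $p$.

A *plan* consists of $(D,\lambda,N)$ and a finite list of families of bets. We use two kinds.

**Learned plans.** Take a nonempty training interval $T$ to the left of $D$, and let $\lambda\in[1/n,1-1/n]$ be a multiple of $1/(2n)$. Let $Z$ be the set of training values and $\hat G$ their empirical law. Put
$$\delta_T=6\sqrt{(\log n)/|T|},\qquad \mathcal G=\{G':d(G',\hat G)\le\delta_T\}.$$
The points of $Z$ and the components of $\mathbb R\setminus Z$ are called *cells*. Let $\ell_\eta(w)=(w^\eta-1)/\eta$ and $\ell_0=\log$. For a candidate shift $t\ne0$, define
$$\psi_r(x)=\lambda\,\ell_\eta\Big(\frac{r(x)}\lambda\Big)+(1-\lambda)\,\ell_\eta\Big(\frac{1-r(x+t)}{1-\lambda}\Big),$$
$$V(r)=\inf_{G'\in\mathcal G}\ \sum_{\text{cells }\mathsf C}G'(\mathsf C)\inf_{x\in\mathsf C}\psi_r(x).\tag{2.3}$$

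The *type* of $x\in\mathbb R$ is $\tau_t(x)=(\operatorname{sign}(x-z-kt))_{z\in Z,\,|k|\le6n^3}$. Consider the bets that depend only on the type and take values in $[n^{-2},1-n^{-2}]$. Maximizing $V$ over them is a finite-dimensional concave program. Let $r_{t,\eta}$ be its lexicographically first solution, which is Borel in $\eta$.

Call two shifts equivalent if they give the same signs to all numbers $y-y'-kt$, where $|k|\le13n^3$ and $y,y'\in Z\cup\{Y_1,\dots,Y_N\}$. The list contains one family $(r_{t,\eta})_\eta$ from each equivalence class.

We use all choices of $(T,D,\lambda,N)$, and their mirror images under time reversal. There are at most $4n^6$ learned plans.

**Smooth plans.** These are needed only for Theorem 3.6. Fix a countable set that is dense in $C_c^1(\mathbb R)$ for the norm $\|\varphi\|_\infty+\|\varphi'\|_\infty$. Enumerate the triples $(\varphi,\lambda,a)$ with $\varphi$ in this set and $\lambda,a\in(0,1)$ rational.

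For $l,i\le n$, plan $(l,i)$ uses the $l$th triple, $D=\{2,\dots,n\}$, $N=\lfloor a(n-1)\rfloor$, and the single family
$$r_\eta(x)=\lambda+\lambda(1-\lambda)\gamma\sqrt{i/n}\;\varphi(x-X_{1j}).\tag{2.4}$$
It is omitted if $N=0$ or $\sqrt{i/n}\,\|\varphi\|_\infty>1/4$.

**The tests.** Let $\pi_k=1/\{k(k+1)\}$. The learned plans share total weight $1/2$ equally, and smooth plan $(l,i)$ has weight $\pi_l\pi_i/2$. Within a plan, we average over the list and the two strategies, and give $\kappa=1/k$ the weight $\pi_k$ for $2\le k\le n$. Let $E_j$ be the resulting weighted sum of final capitals $M_N$.

The test $\phi_{\rm dep}$ rejects when
$$\frac1p\sum_{j=1}^pE_j\ge\frac1\alpha.\tag{2.5}$$

Let $P_j$ be the permutation $p$-value of $E_j$. Its reference law is obtained by permuting column $j$ uniformly and drawing fresh labels, and ties are broken uniformly at random. With $K_p=1+\lfloor\log_2p\rfloor$, the test $\phi_{\rm ind}$ rejects when
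$$\#\{j:P_j\le2^k/p\}\ge2^k+\sqrt{2^kK_p/\alpha}\quad\text{for some integer }0\le k<K_p.\tag{2.6}$$

## 3. Theoretical properties

### 3.1. Size validity

**Theorem 3.1 (Size under $H_0$).** *For all $n$, $p$ and $F$, the test $\phi_{\rm dep}$ has level $\alpha$. If $F$ has independent coordinates, so does $\phi_{\rm ind}$.*

### 3.2. Power analysis under arbitrary dependence

For $\varepsilon\in(0,1)$ write $\delta(\varepsilon)=48\sqrt{(\log n)/(\varepsilon n)}$. The tests do not depend on $\varepsilon$ or $s$.

**Theorem 3.2 (Power for every noise law).** *There is an absolute constant $C$ with the following property. Let $\varepsilon,\zeta\in(0,1)$ and $1\le s\le p$. Suppose that at least $s$ coordinates satisfy*
$$(1-\varepsilon)J_0^{\delta(\varepsilon)}(F_j,\theta_j)\ge\log\frac p{s\alpha}+\frac C{\varepsilon^2}\log n\,\log\frac e\zeta.\tag{3.1}$$
*Then $\phi_{\rm dep}$ rejects with probability at least $1-\zeta-2n^{-2}$.*

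**Theorem 3.3 (Lower bound for every noise law).** *There is an absolute constant $C$ with the following property. Let $\varepsilon,\zeta\in(0,1)$, $1\le s\le p$ and $t\neq0$, and suppose that*
$$J_0^0(G,t)\le(1-\varepsilon)\log\frac ps-\frac C\varepsilon\log\frac n\nu\,\log\frac e\zeta.\tag{3.2}$$
*Then every level-$\alpha$ test of $H_0$ has power at most $\alpha+\zeta$ against some alternative in which exactly $s$ coordinates change at $m$, each with marginal $G$ and shift $t$. This holds even if the test is told $G,t,m$ and $s$.*

When $\log n=o(\log(p/s))$, these theorems give (1.4). For the lower half, apply Theorem 3.3 to a law that nearly attains the infimum in (1.3).

**Remark 1 (The radius cannot be zero in general).** Let $G$ be uniform on $k$ points drawn from $N(0,1)$. Almost surely $G$ and $G_t$ are mutually singular, so $J_0^0(G,t)$ takes its largest possible value. After averaging over the points, however, a changed column is within total variation $n^2/k+\sqrt n|t|$ of an i.i.d. Gaussian column. For large $k$ and small $t$, no test detects all these changes. $\square$

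### 3.3. Power analysis for independent coordinates

Let $B^\delta(G,t)$ denote the left side of (1.5).

**Theorem 3.4 (Sharp sparse boundary).** *Fix $\alpha,\varepsilon\in(0,1)$ and $\beta\in(1/2,1)$. Suppose that $F$ has independent coordinates, $n,p\to\infty$ and $s=p^{1-\beta+o(1)}$.*

*(i) Assume*
$$\log n+\log^2(n/\nu)=o(\log p),\qquad \log p=o(\nu).\tag{3.3}$$
*Suppose that at most $\sqrt p$ coordinates change, and that at least $s$ of them satisfy $(1-\varepsilon)B^{\delta(\varepsilon)}(F_j,\theta_j)\ge\log p$. Then the power of $\phi_{\rm ind}$ tends to one, uniformly over such alternatives.*

*(ii) Suppose that $B^0(G_n,t_n)\le(1-\varepsilon)\log p$. Then every level-$\alpha$ test has power at most $\alpha+o(1)$ against some alternative in which between $s$ and $3s$ coordinates change at $m$, each with marginal $G_n$ and shift $t_n$.*

### 3.4. Evaluation of the boundaries

Say that $(G,t)$ has *$q$ pieces* if $\mathbb R$ splits into $q$ intervals on each of which a version of $g/(g+g_t)$ is monotone. Log-concave laws have one piece. Student laws, including the Cauchy law, have three.

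**Proposition 3.5 (Effect of the radius).**

*(i) If $G$ gives mass at least $1/2$ to an interval of length $\sigma>0$, and $\delta\le1/5$, then*
$$J_0^\delta(G,t)\ge\nu\min(1,t^2/\sigma^2)/144.$$

*(ii) If $(G,t)$ has $q$ pieces, $m/n\in[\lambda_0,1-\lambda_0]$, $\varepsilon\in(0,1)$ and $\delta\ge1/n$, then for all $\eta\in[0,1/2]$,*
$$J_\eta^\delta(G,t)\ge(1-\varepsilon)J_\eta^0(G,t)-C(\varepsilon,\lambda_0)\,qn\delta^2\log n.$$

*(iii) For any fixed $G$ and $t\ne0$, if $m/n\to\lambda\in(0,1)$ and $\delta\to0$, then $J_0^\delta(G,t)/n\to S_0(\lambda;G,t)$.*

**Remark 2 (Comparison with fixed kernels).** By (i), a single coordinate with $\nu\min(1,\theta_j^2/\sigma_j^2)\gtrsim\log(np)$ is detected under every $F$. In contrast, Theorem 3.3 of [26] requires the squared kernel signal to exceed $(n/\nu)\log(np)/\nu$, up to a constant.

By (ii), for interior changes and $\log^2n=o(\log(p/s))$, both boundaries hold with $\delta=0$ uniformly over laws with boundedly many pieces. For uniform noise on $[0,1]$ and $m=n/2$, (1.4) becomes $|t|=\log_2(p/s)/n$. This is of the order of the square of the Gaussian rate. By (iii), when $\log(p/s)\asymp n$, (1.4) holds with $\delta=0$ for every fixed law and shift. $\square$

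The next result covers polynomial dimension. Define the Fisher information by
$$I(G)=\sup_{\varphi\in C^1_c}\int(2\varphi'-\varphi^2)\,dG.$$
It equals $\int g'^2/g$ if $G$ has an absolutely continuous density $g$, and is infinite otherwise [15, Theorem 4.2]. Put $\rho(\beta)=\beta-1/2$ for $\beta\le3/4$, and $\rho(\beta)=(1-\sqrt{1-\beta})^2$ for $\beta\ge3/4$.

**Theorem 3.6 (Fisher information boundary).** *Let $\mathcal F$ be a weakly compact set of laws on $\mathbb R$ with $I_*=\inf_{\mathcal F}I<\infty$. Fix $\alpha,\varepsilon\in(0,1)$, and let $m/n\to\lambda_0\in(0,1)$ and $\log p=o(n)$. Consider either of these settings:*

*(a) the dependence is arbitrary, $p/s\to\infty$, $L_*=\log(p/s)$ and $\phi=\phi_{\rm dep}$;*

*(b) the coordinates are independent, $p\to\infty$, at most $\sqrt p$ coordinates change, $s=p^{1-\beta+o(1)}$ with $\beta\in(1/2,1)$, $L_*=\rho(\beta)\log p$ and $\phi=\phi_{\rm ind}$.*

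*Let $\mathcal A(c)$ be the set of alternatives in which at least $s$ coordinates have $F_j$ equal to a translate of a member of $\mathcal F$, and*
$$\nu\,\theta_j^2I_*\ge2cL_*.$$
*Then the minimal power of $\phi$ over $\mathcal A(1+\varepsilon)$ tends to one. The minimal power of any level-$\alpha$ test over $\mathcal A(1-\varepsilon)$ is at most $\alpha+o(1)$.*

**Remark 3 (Interpretation of Theorem 3.6).** The same two tests serve every $\mathcal F$. For standard Cauchy noise, the boundary is $\nu\theta_j^2=4L_*$. For $\mathcal F=\{G:\int x^2dG\le\sigma^2\}$, the Cramér–Rao inequality gives $I_*=\sigma^{-2}$. The boundary over all noise of variance at most $\sigma^2$ is therefore the Gaussian one, $\nu\theta_j^2=2\sigma^2L_*$. $\square$

## 4. Extensions to multiple change points scenario

Suppose now that the location jumps by $\theta^{(k)}\neq0$ after time $m_k$, where $0=m_0<m_1<\dots<m_K<m_{K+1}=n$. Put $\Delta_k=\min(m_k-m_{k-1},m_{k+1}-m_k)$. An interval *covers* $m_k$ if it contains both $m_k$ and $m_k+1$.

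For each column and learned plan, average the final capital of the flat strategy with $\kappa=1/2$ over the list. Flag the interval $D$ of the plan if this average is at least $4n^6p/\alpha$. Then repeatedly select a shortest flagged interval that is disjoint from those already selected, until none remains. This selection rule follows the idea of [10].

**Theorem 4.1 (Simultaneous localization).** *For every $F$, with probability at least $1-\alpha$, every selected interval covers a change.*

*Suppose also that for each $k$ there are a coordinate $j$ and an integer $b_k\le\Delta_k/4$ with*
$$b_k\inf\Big\{S_0(\tfrac12;G,\theta_j^{(k)}):d(G,F_j)\le14\sqrt{(\log n)/\Delta_k}\Big\}\ge C\log\frac{np}\alpha,\tag{4.1}$$
*where $C$ is a large absolute constant. Then, with probability at least $1-\alpha-2/n$, exactly $K$ intervals are selected, each covers one change, and the one covering $m_k$ has length at most $2b_k$.*

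By Proposition 3.5(i), with $\sigma_j$ as there, (4.1) holds for $b_k=\lceil C'\max\{1,(\sigma_j/\theta_j^{(k)})^2\}\log(np/\alpha)\rceil$ whenever this is at most $\Delta_k/4$. Jumps of opposite signs cannot cancel, as they can in the global statistic of [26].

## Appendix A: Proofs

### A.1. Proof of main results

The upper bounds use Lemmas A.1 and A.2, which are stated and proved in Section A.2. We also use the linearized information
$$A_\eta(G)=\max_r\int\psi_r\,dG=\frac{e^{\eta S_\eta(\lambda;G,t)}-1}{\eta},\qquad A_0=S_0.$$
The integral in (1.2) is at most $\lambda^{1-\eta}+(1-\lambda)^{1-\eta}\le2^\eta$. Also $\ell_\eta\ge\log$. Hence
$$1\ge A_\eta\ge S_0\ge\lambda H^2(G,\bar G)+(1-\lambda)H^2(G_t,\bar G)\ge\lambda(1-\lambda)H^2(G,G_t).\tag{A.1}$$

**Proof of Theorem 3.1.** Fix a plan. Suppose that the observations in $D$ are exchangeable given those outside $D$. Every label sequence reads $N$ distinct positions of $D$. So the joint law of $(Y_1,\dots,Y_N)$ and the observations outside $D$ does not depend on the labels.

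Condition on these variables. The list is then fixed and the labels remain i.i.d. Each payoff has mean one given the earlier labels, so every final capital has mean one. Thus $\mathbb E E_j\le1$ for every exchangeable column, and Markov's inequality proves the first claim.

Applying this bound to a uniform permutation of a fixed column gives
$$P_j\le1/E_j.\tag{A.2}$$
The $p$-value of an unchanged column is exactly uniform. Under $H_0$ with independent coordinates, the count in (2.6) is therefore binomial, with mean $2^k$ and variance at most $2^k$. Chebyshev's inequality and a union bound finish the proof. $\square$

**Proof of Theorem 3.2.** The information (1.3) is invariant under time reversal, and mirror plans are included. We may therefore assume $m\ge n-m$.

*Step 1. Choice of a plan.* Since $S_0$ is at most the entropy of a label, $J_0^\delta\le2(n-m)\log n$. So (3.1) forces $\varepsilon^2(n-m)\ge(C/2)\log(e/\zeta)$, and in particular $\varepsilon n\ge16$. Choose
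$$T=\{1,\dots,\lfloor\varepsilon n/8\rfloor\},\quad D=\{1,\dots,n\}\setminus T,\quad\lambda=m/n,\quad N=\lfloor(1-\varepsilon/2)n\rfloor.$$
Then $\varepsilon n/16\le|T|\le\varepsilon m/4$ and $2\delta_T\le\delta(\varepsilon)$.

Fix a coordinate satisfying (3.1). Extend the pre-change and post-change observations in $D$, in reading order, to two infinite i.i.d. sequences. Reading from these sequences gives rounds that are ideal for $(F_j,\theta_j)$ and independent of the training sample.

The actual rounds equal the ideal ones unless more than $(1-\varepsilon/4)m$ labels are $0$, or more than $n-m$ labels are $1$. By Bernstein's inequality,
$$\mathbb P(\text{actual and ideal rounds differ})\le2e^{-\varepsilon^2(n-m)/35}.\tag{A.3}$$
This is at most $\zeta/4$ if $C$ is large.

*Step 2. One coordinate.* Apply Lemma A.1(ii). With probability at least $1-n^{-2}$ over the training sample, for all $\eta\in[0,1/2]$ and $\kappa\le\varepsilon/4$,
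$$(1-\kappa)N\,\Gamma_\eta(r_{\theta_j,\eta})\ge(1-\varepsilon)J_\eta^{\delta(\varepsilon)}(F_j,\theta_j)-12.\tag{A.4}$$
By Lemma A.1(i), some family in the list yields the same capitals as $(r_{\theta_j,\eta})_\eta$. Each of these capitals has weight at least $n^{-C_1}$ in $E_j$, for an absolute constant $C_1$.

Take $\kappa=1/\lceil4/\varepsilon\rceil\ge\varepsilon/5$ and apply Lemma A.2(i), noting that $W\le n$. With probability at least $1-\zeta/2-n^{-2}$,
$$\log E_j\ge(1-\varepsilon)J_0^{\delta(\varepsilon)}(F_j,\theta_j)-12-\frac{10}\varepsilon\log n\log\frac4\zeta-C_1\log n.\tag{A.5}$$
By (3.1), the right side is at least $\log\{2p/(s\alpha)\}$.

*Step 3. Aggregation.* Fix $s$ qualifying coordinates. By Markov's inequality, the probability that (A.5) fails for more than half of them is at most $\zeta+2n^{-2}$. Otherwise (2.5) holds. $\square$

**Proof of Theorem 3.3.** Put $\lambda=m/n$, $P=G^m\otimes G_t^{n-m}$, $Q=\bar G^n$ and $\Lambda=dP/dQ$.

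Let $\omega=\varepsilon/(4\log W)$, so that $(1+\omega)W^\omega\le e^\varepsilon\le1/(1-\varepsilon)$. Comparing second derivatives gives, for $0\le w\le W$,
$$w^{1+\omega}-1-(1+\omega)(w-1)\le\frac\omega{1-\varepsilon}(w\log w-w+1).$$
Integrate against $\bar G$ with $w=dG/d\bar G$, and then with $w=dG_t/d\bar G$. Multiplying over observations yields
$$\mathbb E_P\Lambda^\omega\le\exp\{\omega J_0^0(G,t)/(1-\varepsilon)\}.$$
Let $q=\lfloor p/s\rfloor$ and $z=q\zeta^2/4$. Since $2\le W\le n/\nu$, condition (3.2) and Markov's inequality give $P(\Lambda>z)\le\zeta/2$.

Form $q$ independent blocks, each consisting of $s$ identical columns, and set the remaining coordinates to zero. Under the null, each block has column law $Q$. Under alternative $l$, block $l$ has column law $P$ instead. All these laws belong to (1.1).

Let $\Lambda_l$ be the likelihood ratio of block $l$, and put $\bar\Lambda=q^{-1}\sum_l\Lambda_l\mathbf 1(\Lambda_l\le z)$. Under the null, $\mathbb E\bar\Lambda\le1$ and $\operatorname{Var}\bar\Lambda\le z/q$. The average power of a level-$\alpha$ test $\phi$ is therefore at most
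$$\mathbb E(\phi\bar\Lambda)+P(\Lambda>z)\le\alpha+\sqrt{z/q}+\zeta/2=\alpha+\zeta.\qquad\square$$

**Proof of Theorem 3.4.**

*Step 1. A criterion for power.* Suppose that at most $\sqrt p$ coordinates change. Let $\mathcal S$ be a set of $s$ changed coordinates such that, for some fixed $c>0$,
$$s\,\mathbb E\min\{1,(E_j/p)^{1/2}\}\ge p^c\qquad(j\in\mathcal S).\tag{A.6}$$
We show that the power of $\phi_{\rm ind}$ tends to one. By (A.2),
$$\min\{1,(E_j/p)^{1/2}\}\le\sqrt2\sum_{k<K_p}2^{-k/2}\mathbf 1(P_j\le2^k/p)+\sqrt{2/p}.$$
Take expectations and sum over $\mathcal S$. For large $p$, some $k$ then satisfies
$$\mu:=\sum_{j\in\mathcal S}\mathbb P(P_j\le2^k/p)\ge p^{c/2}2^{k/2}.$$

Restrict the count in (2.6) to $\mathcal S$ and the unchanged coordinates. Its mean is at least $(p-\sqrt p)2^k/p+\mu\ge2^k-2^{k/2}+\mu$. Its variance is at most $2^k+\mu=o(\mu^2)$. Since $\sqrt{2^kK_p/\alpha}=o(\mu)$, Chebyshev's inequality proves the claim.

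*Step 2. Proof of (i).* Use the plan from the proof of Theorem 3.2. By the hypothesis and (A.4), with probability at least $1/2$ over the training sample,
$$\eta\{(1-\kappa)N\Gamma_\eta(r_{\theta_j,\eta})-L\}\ge-(1-\varepsilon)\log s-6\qquad(0<\eta\le1/2).$$
Fix $\kappa=1/k\le\varepsilon/4$ so small that $\kappa L\le\min(\varepsilon,1-\varepsilon)\log s$ for large $p$. Lemma A.2(ii) applies by (3.3). For the steered capital in ideal rounds, conditionally on such a training sample, it gives
$$\log\mathbb E\min\{1,(M_N/p)^{1/2}\}\ge-\log s+\tfrac78\varepsilon\log s-o(L).$$
The weight of this capital is at least $n^{-C_1}=p^{-o(1)}$. The probability in (A.3) is $o(1/p)$. So (A.6) holds with $c=\varepsilon(1-\beta)/2$.

*Step 3. Proof of (ii).* Choose $\eta$ with $J_\eta^0+(\log s)/\eta\le(1-\varepsilon/2)L$. Then $\gamma-1\ge\eta\ge(\log s)/L$ is bounded away from zero.

Let $\lambda=m/n$, and let $\bar g$ be the probability density proportional to $\{\lambda g^\gamma+(1-\lambda)g_t^\gamma\}^{1/\gamma}$. Let $Q$ be the law of $n$ independent draws from $\bar g$. Let $P$ be the law of a changed column and $\Lambda=dP/dQ$. The weighted arithmetic–geometric mean inequality gives
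$$\mathbb E_Q\Lambda^\gamma\le\Big[\int\{\lambda g^\gamma+(1-\lambda)g_t^\gamma\}\,\bar g^{1-\gamma}\Big]^n=e^{(\gamma-1)J_\eta^0}.$$

Give each column, independently, the law $P$ with probability $u=2s/p$ and the law $Q$ otherwise. For $y\ge-1$ we have $(\sqrt{1+y}-1)^2\le\min(|y|,y^2)\le|y|^\gamma$. Hence the squared Hellinger distance between this mixture and the null law $Q^p$ is at most
$$pu^\gamma\,\mathbb E_Q|\Lambda-1|^\gamma\le8\exp\big[(\gamma-1)\{J_\eta^0+(\log s)/\eta-L\}\big]\to0.$$
The average power of any level-$\alpha$ test is thus at most $\alpha+o(1)$. The number of changed columns lies in $[s,3s]$ with probability tending to one, which proves (ii). $\square$

**Proof of Proposition 3.5.** Let $d(G,G')\le\delta$.

(i) The given interval has $G'$-mass at least $1/4$. Cover it by at most $\sigma/|t|+2$ half-open intervals of length $|t|$. One of them has mass at least $\min(1,|t|/\sigma)/12$. This mass is the difference between the probabilities of a half-line under $G'$ and $G'_t$, so it is at most $H(G',G'_t)$. Now use (A.1).

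(ii) Let $\chi$ be a bounded function that is monotone on each of $q$ intervals partitioning $\mathbb R$. Each set $\{\chi>y\}$ is a union of at most $q$ disjoint intervals. Hence
$$|G(\chi>y)-G'(\chi>y)|\le2\delta\sqrt{qG(\chi>y)}+q\delta^2.$$
Integrate over $0<y\le\|\chi\|_\infty$. On $y>1/n$, apply the Cauchy–Schwarz inequality to $\sqrt{yG(\chi>y)}\cdot y^{-1/2}$. Doing the same for $-\chi$ gives
$$\Big|\int\chi\,d(G-G')\Big|\le C\delta\Big(q\log n\int\chi^2dG\Big)^{1/2}+Cq\delta^2,\tag{A.7}$$
where $C$ depends only on a bound for $|\chi|$.

Take $r=(1-\varepsilon/2)r^*+\varepsilon\lambda/2$, with $r^*$ from (2.1). Concavity gives $\int\psi_r\,dG\ge(1-\varepsilon/2)A_\eta(G)$. The functions $\ell_\eta(r/\lambda)$ and $\ell_\eta((1-r)/(1-\lambda))$ are monotone on each piece, and are bounded in absolute value by $C|g-g_t|/(g+g_t)$. Their second moments under $G$ and $G_t$ are therefore at most $CH^2(G,G_t)\le CA_\eta(G)$.

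Apply (A.7) to the first function with $(G,G')$, and to the second with $(G_t,G'_t)$. Young's inequality gives
$$A_\eta(G')\ge(1-\varepsilon)A_\eta(G)-Cq\delta^2\log n.$$
The map $A_\eta\mapsto S_\eta$ is increasing, concave and $1$-Lipschitz on $[0,\infty)$, and it vanishes at zero. This proves (ii).

(iii) Convergence in $d$ implies weak convergence, and $\mathrm{KL}$ is jointly weakly lower semicontinuous. This gives the lower limit. Taking $G'=G$ gives the upper limit. $\square$

**Proof of Theorem 3.6.** Elementary minimization gives
$$\min_{0<\eta\le1/2}\{\gamma\rho(\beta)+(1-\beta)/\eta\}=1,\tag{A.8}$$
with minimizer $\min(1/2,\sqrt{1-\beta})$.

*Step 1. Reductions for the upper bound.* Consider any sequence of qualifying coordinates, with shifts $t=t_n$. In setting (a) it suffices to show $\mathbb P\{E_j\ge2p/(s\alpha)\}\to1$. In setting (b) it suffices to show (A.6). Since the sequence is arbitrary, we may pass to subsequences. Since $E_j$ is translation invariant, we may assume $F_j\in\mathcal F$.

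Suppose that $|t|$ stays away from zero. Tightness of $\mathcal F$, Proposition 3.5(i) and (A.5) then give $\log E_j\ge cn$ with probability tending to one. Both claims follow, because $L=o(n)$.

So let $t\to0$ with a fixed sign. By tightness, it is enough to argue conditionally on $X_{1j}=x_n$ for an arbitrary bounded sequence $x_n$. Along a subsequence, $F_j$ translated by $-x_n$ converges weakly to a law $G$ with $I(G)\ge I_*$.

*Step 2. A smooth plan.* Fix a triple $(\varphi,\lambda,a)$ with $a\lambda<\lambda_0$ and $a(1-\lambda)<1-\lambda_0$. The actual rounds agree with ideal rounds except with probability $e^{-cn}$. Take $i=\lceil nt^2\rceil$, and note that $nt^2\to\infty$. Taylor expansion in (2.4) gives, uniformly in $\eta$,
$$\Gamma_\eta(r_\eta)=\gamma\lambda(1-\lambda)t^2\Big\{-\operatorname{sign}(t)\int\varphi'dG-\frac12\int\varphi^2dG+o(1)\Big\}.$$
Given $\varepsilon'>0$, we can therefore choose the triple so that, for every sufficiently small fixed $\kappa$ and all large $n$,
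$$(1-\kappa)N\Gamma_\eta(r_\eta)\ge(1-\varepsilon')\gamma\nu t^2I_*/2.\tag{A.9}$$
The logarithm of the weight of the plan is $-O(\log(nt^2))$.

Lemma A.2(i) now gives $\log E_j\ge(1-2\varepsilon')\nu t^2I_*/2$ with probability tending to one. For small $\varepsilon'$ this settles (a). It also settles (b) when $nt^2/L\to\infty$.

In the remaining case of (b), $nt^2=O(L)$ and the weight is $p^{-o(1)}$. For small $\varepsilon'$, the right side of (A.9) is at least $(1+\varepsilon/2)\gamma\rho(\beta)L$. Put $c_0=(1-\beta)\varepsilon\rho(\beta)/4$. By (A.8),
$$\eta\{(1+\varepsilon/2)\gamma\rho(\beta)-1\}\ge\max\{-\eta,\ -(1-\beta)+\eta\varepsilon\rho(\beta)/2\}\ge-(1-\beta)+c_0.$$
Lemma A.2(ii) with $\kappa\le c_0$ yields (A.6).

*Step 3. Lower bound.* The functional $I$ is weakly lower semicontinuous, so some $G\in\mathcal F$ attains $I_*$. Its density $g$ is absolutely continuous, and $I_*>0$. Choose $t\to0$ with $\nu t^2I_*=2(1-\varepsilon)L_*$.

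For fixed $\eta$, homogeneity allows us to write
$$A_\eta(G)=\int k_\lambda\Big(\frac g{g+g_t}\Big)(\sqrt g-\sqrt{g_t})^2.$$
Here $k_\lambda$ is bounded on $[0,1]$ and tends to $2\gamma\lambda(1-\lambda)$ at $1/2$, uniformly for $\lambda$ near $\lambda_0$.

Differentiability in quadratic mean [17, Section 12.2] gives $t^{-2}(\sqrt g-\sqrt{g_t})^2\to\mathbf 1(g>0)\,g'^2/(4g)$ in $L^1$. Also $g/(g+g_t)\to1/2$ on $\{g>0\}$. Consequently
$$J_\eta^0(G,t)=(1+o(1))\gamma\nu t^2I_*/2.$$
Apply Theorem 3.3 in setting (a). In setting (b), apply (A.8) and Theorem 3.4(ii). $\square$

**Proof of Theorem 4.1.** If $D$ covers no change, the proof of Theorem 3.1 shows that its averaged capital has mean one. A union bound over columns and plans proves the first claim.

For change $k$, use the plan
$$T=(m_{k-1},m_k-b_k],\quad D_k=(m_k-b_k,m_k+b_k],\quad\lambda=1/2,\quad N=b_k.$$
Its rounds are ideal, and $2\delta_T\le14\sqrt{(\log n)/\Delta_k}$. Apply Lemma A.1, and Lemma A.2(i) with $x=6\log n$. By (4.1), $D_k$ is flagged with probability at least $1-2n^{-2}$.

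Suppose that every $D_k$ is flagged and that every flagged interval covers a change. The windows $(m_k-\Delta_k/2,m_k+\Delta_k/2]$ are disjoint. An interval of length at most $2b_k$ that covers $m_k$ lies in the $k$th window.

Assume inductively that all earlier selections are of this form. The next selection covers a change $m_l$ that has not yet been covered. Then $D_l$ is still available, so this selection has length at most $2b_l$. For the same reason, the procedure cannot stop while a change remains uncovered. $\square$

### A.2. Proof of lemmas in theorems

**Lemma A.1 (Learned bets).** *Consider a learned plan.*

*(i) There are at most $27n^5$ classes of shifts. Equivalent shifts give the same values $r_{t,\eta}(Y_i)$ for all $i$ and $\eta$.*

*(ii) Let the training sample be i.i.d. with law $G$. With probability at least $1-n^{-2}$, for all $t\ne0$ and $\eta\in[0,1/2]$, rounds that are ideal for $(G,t)$ satisfy*
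$$\Gamma_\eta(r_{t,\eta})\ge\inf_{d(G,G')\le2\delta_T}S_\eta(\lambda;G',t)-12/n.$$

**Proof.** (i) The signs can change only at the points $(y-y')/k$ with $1\le k\le13n^3$. There are at most $13n^5$ such points, and hence at most $27n^5$ classes.

The type of $x$ determines its cell. So the program defining $r_{t,\eta}$ depends on $t$ only through the set $\{(\tau_t(x),\tau_t(x+t)):x\in\mathbb R\}$. This set is determined by the ordering, including ties, of the points $z+kt$ with $z\in Z$ and $|k|\le6n^3+1$. The class of $t$ determines this ordering and the types $\tau_t(Y_i)$. This proves (i).

(ii) We first prove the deterministic bound
$$V(r_{t,\eta})\ge A_*-4/n,\qquad A_*=\inf_{G'\in\mathcal G}A_\eta(G').\tag{A.10}$$
All bets in Steps 1–3 take values in $[n^{-2},1-n^{-2}]$, so their payoffs satisfy $|\ell_\eta(w)|\le n$.

*Step 1. Minimax.* The set $\mathcal G$ is convex, and membership in it depends only on the masses of the cells. Indeed, any interval $I$ lies between the convex hull of $I\cap Z$ and the union of the cells that meet $I$. Both are intervals made of cells, and both have the same $\hat G$-mass as $I$.

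The set of all functions $r:\mathbb R\to[n^{-2},1-n^{-2}]$ is convex, and compact in the product topology. For finitely supported $G'\in\mathcal G$, the quantity $\int\psi_r\,dG'$ is continuous and concave in $r$, and affine in $G'$. Under these conditions Fan's theorem [9] permits exchanging the maximum over $r$ and the infimum over $G'$.

For fixed $G'$, the bet $(1-1/n)r^*+\lambda/n$ achieves at least $A_\eta(G')-1/n$, by concavity and (A.1). Hence a single function $r$ satisfies $\int\psi_r\,dG'\ge A_*-1/n$ for all finitely supported $G'\in\mathcal G$. Placing the mass of each cell at a point where $\psi_r$ is nearly minimal gives
$$V(r)\ge A_*-1/n.$$
This $r$ need not be measurable. The next two steps turn it into a function of the type.

*Step 2. Cutoff.* Put
$$\chi(x)=\min\Big\{1,\Big(2-\frac{\operatorname{dist}(x,Z)}{n^2|t|}\Big)_+\Big\},\qquad r'=\chi r+(1-\chi)\lambda.$$
We have $|\chi(x+t)-\chi(x)|\le n^{-2}$. Since $\ell_\eta$ is concave and $\ell_\eta(1)=0$, it follows that $\psi_{r'}\ge\chi\psi_r-1/n$. On a cell where $\chi\equiv1$, the infimum therefore falls by at most $1/n$.

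Any other cell $\mathsf C$ contains a progression $x+kt$, $0\le k<n^2$. Jensen's inequality gives, at every point $y$,
$$\lambda\,\ell_\eta\Big(\frac{r(y)}\lambda\Big)+(1-\lambda)\,\ell_\eta\Big(\frac{1-r(y)}{1-\lambda}\Big)\le0.$$
Summing $\psi_r$ along the progression and pairing terms at the same point leaves two end terms. Thus $\sum_k\psi_r(x+kt)\le2n$, and $\inf_{\mathsf C}\psi_r\le2/n$. It follows that
$$\inf_{\mathsf C}\psi_{r'}\ge\min(0,\inf_{\mathsf C}\psi_r)-1/n\ge\inf_{\mathsf C}\psi_r-3/n.$$
Therefore $V(r')\ge A_*-4/n$.

*Step 3. Reduction to types.* We have $r'=\lambda$ outside $U=\{x:\operatorname{dist}(x,Z)<2n^2|t|\}$. A *run* is a maximal progression $x,x+t,\dots,x+(l-1)t$ in $U$. The runs partition $U$, and each has $l\le4n^3$. The *itinerary* of a run is the sequence of cells of $x-t,x,\dots,x+(l-1)t$.

For each itinerary choose one run, and copy the values of $r'$ on it to all runs with that itinerary. Keep the value $\lambda$ outside $U$. Call the result $r''$.

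If $y$ and $y+t$ are both outside $U$, then $\psi_{r''}(y)=\psi_{r'}(y)=0$. Otherwise $y$ belongs to a run or immediately precedes one. Then $\psi_{r''}(y)=\psi_{r'}(y')$, where $y'$ is the corresponding point for the chosen run and lies in the same cell as $y$. Hence $V(r'')\ge V(r')$.

The type of $y$ determines the cell of $y+it$, and whether $y+it\in U$, for all $|i|\le4n^3$. For $y\in U$ it thus determines the itinerary of the run through $y$ and the position of $y$ in it. So $r''$ depends only on the type, and (A.10) follows.

*Step 4. Sampling.* We use the Vapnik–Chervonenkis relative deviation inequalities [2, Theorem 5.1]. For $k$ observations and a class of sets with shatter function $\mathsf S$, each of
$$\sup_I\frac{G(I)-\hat G(I)}{\sqrt{G(I)}},\qquad\sup_I\frac{\hat G(I)-G(I)}{\sqrt{\hat G(I)}}$$
exceeds $u$ with probability at most $4\mathsf S(2k)e^{-ku^2/4}$.

For intervals, $\mathsf S(2k)\le4k^2$. Also $|\sqrt x-\sqrt y|\le|x-y|/\sqrt{\max(x,y)}$. Therefore $\mathbb P(G\notin\mathcal G)\le32n^{-7}\le n^{-2}$.

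If $G\in\mathcal G$, every member of $\mathcal G$ is within $2\delta_T$ of $G$, and
$$\mathbb E\ell_\eta(w)=\int\psi_{r_{t,\eta}}\,dG\ge A_*-4/n.$$
Finally, the map $a\mapsto\eta^{-1}\log(1+\eta a)$ is increasing and $3$-Lipschitz on $[-4/3,\infty)$. It sends $\mathbb E\ell_\eta(w)$ to $\Gamma_\eta$ and $A_\eta$ to $S_\eta$. This proves (ii). $\square$

**Lemma A.2 (Growth of the capital).** *Let the rounds be ideal, and let $(r_\eta)$ be a fixed family of bets with values in $(0,1)$.*

*(i) For the flat strategy and $x>0$,*
$$\mathbb P\{\log M_N\le(1-\kappa)N\Gamma_0(r_0)-x\}\le\exp\{-\kappa x/(2\log W)\}.$$

*(ii) Suppose that $L\ge8\kappa^{-5}(1+\log W)^2$, and put*
$$v=\min\Big[-\kappa L,\ \inf_{\kappa\le\eta\le1/2}\eta\{(1-\kappa)N\Gamma_\eta(r_\eta)-L\}\Big].$$
*Then the steered strategy satisfies*
$$\log\mathbb E\min\{1,(M_N/p)^{1/2}\}\ge v-\frac{\kappa L}8-\frac L{\kappa N}.$$

**Proof.** All payoffs lie in $(0,W]$, and $W\ge2$.

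(i) Let $\omega=\kappa/(2\log W)$. The convex function $w\mapsto w_\kappa^{1+\omega}-w$ vanishes at $1$. It is nonpositive at $W$, because $W_\kappa^{1+\omega}\le W(1-\kappa/2)W^\omega\le W$. It is therefore nonnegative on $(0,1]$ and nonpositive on $[1,W]$.

Differentiation now shows that $(1-w_\kappa^{-\omega})/\omega-(1-\kappa)\log w$ is minimized over $(0,W]$ at $w=1$, where it vanishes. Hence
$$\mathbb Ew_\kappa^{-\omega}\le\exp\{-\omega(1-\kappa)\Gamma_0(r_0)\}.$$
Independence and Markov's inequality give (i).

(ii) Put $h=\kappa L$ and $R=\log w_\kappa$. We claim that
$$e^{\eta R-R^2/h}\ge(1-\kappa)w^\eta+\kappa\qquad(\kappa\le\eta\le1/2,\ 0<w\le W).\tag{A.11}$$
Let $\bar w=\max(1,w)$ and $u=|w-1|/\bar w$. Bounding the second derivative of $x^\eta$ between $1$ and $w$ gives
$$w_\kappa^\eta-(1-\kappa)w^\eta-\kappa\ge\tfrac12\kappa(1-\kappa)\eta(1-\eta)\bar w^\eta u^2\ge\kappa^2\bar w^\eta u^2/8.$$
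If $w\le1$, then $|R|\le u/\kappa$. If $w\ge1$, then $0\le R\le\log w\le(1+\log W)u$. By the assumption on $L$,
$$w_\kappa^\eta(1-e^{-R^2/h})\le\bar w^\eta R^2/h\le\kappa^2\bar w^\eta u^2/8.$$
This proves (A.11). Taking expectations and using $(1-\kappa)y+\kappa\ge y^{1-\kappa}$, we obtain
$$\mathbb Ee^{\eta R-R^2/h}\ge\exp\{(1-\kappa)\eta\Gamma_\eta(r_\eta)\}.\tag{A.12}$$

Define a potential $\Phi$ by $\Phi(0)=0$ and $\Phi'(z)=\min\{1/2,(1/2-z/h)_+\}$. Then $\eta_i=\Phi'(z_{i-1})$. Moreover, $\Phi'$ is $1/h$-Lipschitz and $\Phi(z)\le\min(z/2,h/8)$.

Write $R_i=\log(M_i/M_{i-1})$, so that $z_i-z_{i-1}=R_i-L/N$. Taylor's inequality gives
$$\Phi(z_i)-\Phi(z_{i-1})\ge\eta_iR_i-\frac{R_i^2}h-\frac{\eta_iL}N-\frac L{\kappa N^2}.$$
If $\eta_i\ge\kappa$, apply (A.12) conditionally on the past. If $\eta_i<\kappa$, then $R_i=0$. In both cases,
$$\mathbb E\big[e^{\Phi(z_i)-\Phi(z_{i-1})}\,\big|\,\text{rounds before }i\big]\ge\exp\Big(\frac vN-\frac L{\kappa N^2}\Big).$$
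Iterating gives $\mathbb Ee^{\Phi(z_N)}\ge\exp\{v-L/(\kappa N)\}$. Since $z_N=\log(M_N/p)$, we also have
$$e^{\Phi(z_N)}\le e^{h/8}\min\{1,(M_N/p)^{1/2}\}.$$
This proves (ii). $\square$
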